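# Well-conditioned rectangular submatrices at the cost of Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that well-conditioned rows of an $N\times r$ matrix can be selected deterministically in $O(Nr^2)$ operations, or in $O(Nr^{\omega-1})$ operations with fast matrix multiplication. The cost does not depend on the number of selected rows. For unweighted rows we attain the spectral bound given by interlacing polynomials. For weighted rows we attain the Batson–Spielman–Srivastava sparsification theorem with its exact constants. Both algorithms form the Gram matrix and then accept or reject each row once, in any order. They rest on a barrier weighted by the rows that have not yet been read. As a consequence, $O(r)$ rows with bounded coefficients can be found at the same cost, and a square quasi-dominant submatrix can be found in $O(Nr^2)$ operations.

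## 1. Introduction

How much does it cost to find a well-conditioned set of rows in a tall matrix? Such sets are needed for skeleton approximations [2, 3], preconditioning of least squares problems [4], graph sparsification [5] and experimental design. Let $A\in\mathbb C^{N\times r}$ have full column rank. A $K\times r$ submatrix $\widehat A$ of rank $r$ is judged by its matrix of coefficients $C=A\widehat A^\dagger$.

Mikhalev and Oseledets [1] stated two selection problems. Approximation in the Chebyshev norm needs short rows $C_i$, and approximation in the spectral norm needs a small $\|C\|_2$. They proposed the greedy **rect_maxvol** algorithm for the first problem and left the second without a practical method. For $K=2r-1$, their dominant submatrices guarantee $\|C\|_2\le\sqrt{N-2r+2}$.

Much better submatrices exist. Barrier functions [5, 7, 12] and interlacing polynomials [6] give the optimal order $\sqrt{N/r}$ for this $K$. The bound of [6], valid for $r\le K<N$, is

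$$
\|C\|_2\le\tau(r,N,K):=\frac{\sqrt{(K+1)(N-r)}+\sqrt{r(N-K-1)}}{K+1-r}\le\frac{\sqrt N}{\sqrt{K+1}-\sqrt r}. \tag{1}
$$

These methods are far more expensive than volume maximization. For every selected row they make a new $r\times r$ matrix computation and search through the candidates.

In this paper we show that neither step is needed. Below, $\omega$ is an exponent of matrix multiplication, and $\widetilde O$ hides logarithms.

| Guarantee | Earlier deterministic cost | This paper |
|---|---|---|
| $K$ rows satisfying (1) | $\widetilde O(NKr^{\omega})$ [6]; $O(NKr^2)$ for a comparable bound [7] | $O(Nr^{\omega-1})$ |
| $K$ weighted rows preserving $\lVert Ax\rVert_2$ within factors $1\pm\sqrt{r/K}$ | $O(NKr^2)$ [5]; $\widetilde O(Nr^{\omega-1}+Kr^\omega)$ with $O(K)$ rows [8] | $O(Nr^{\omega-1})$ |
| $O(r)$ rows with all $\lVert C_i\rVert_2\le1$ | $O(Nr^2\log\log r)$ [9] | $O(Nr^{\omega-1})$ |
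| Square quasi-dominant submatrix, fixed tolerance | $O(Nr^2\log\log r)$ [9] | $O(Nr^2)$ |

When $N$ and $K$ are proportional to $r$, the cost in the first two lines drops from $r^{\omega+1}$ to $r^\omega$.

We express the coefficients through Gram matrices (section 2) and introduce the new barrier (section 3). We then select unweighted rows (section 4.1) and weighted rows (section 4.2), give a block form of both algorithms (section 4.3) and treat the Chebyshev problem (section 4.4). Applications (section 5) and related work (section 6) follow.

## 2. Coefficients and Gram matrices

We write $A_i$ for the $i$-th row of $A$ and $A_J$ for the submatrix on a set of rows $J$. Put

$$
G=A^*A,\qquad H_J=A_J^*A_J=\sum_{i\in J}A_i^*A_i .
$$

The volume of $A_J$ is $\sqrt{\det H_J}$. If $H_J$ is non-singular and $C=AA_J^\dagger$, then $CC^*=AH_J^{-1}A^*$. Hence, for $\lambda>0$,

$$
\|C_i\|_2^2=A_iH_J^{-1}A_i^*,\qquad\quad \|C\|_2^2\le\lambda^{-1}\iff H_J\succeq\lambda G. \tag{2}
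$$

Neither norm grows when $J$ is enlarged, so it is enough to select *at most* $K$ rows. For $i\in J$ we always have $\|C_i\|_2\le1$. The matrix $C$ does not change when $A$ is multiplied on the right by a non-singular matrix.

We count exact arithmetic operations and comparisons. A bounded number of scalar square roots is used to set the parameters of each selection. We fix $\omega\in(2,3]$ such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations, so $\omega=3$ is classical arithmetic. A matrix with non-zero leading principal minors can be inverted at the same cost [10]. Real input needs only real arithmetic.

## 3. A barrier weighted by the unread rows

The barrier method of [5] keeps a matrix $M$ positive definite by controlling $\operatorname{tr}M^{-1}$. Each step shifts $M$ by a multiple of the identity, so the inverse must be recomputed. An averaging argument shows that some row is suitable, and that row must then be found.

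We read the rows in their given order and control $\operatorname{tr}(RM^{-1})$ instead, where $R$ is the Gram matrix of the unread rows. Both $R$ and $M$ change only by multiples of $A_i^*A_i$. The effect of such a step depends on two numbers.

**Lemma 3.1.** *Let $M\succ0$, let $x$ be a row vector and let $R'=R-x^*x\succeq0$. Put*

$$
a=xM^{-1}x^*\ge0,\qquad b=xM^{-1}R'M^{-1}x^*\ge0. \tag{3}
$$

*For real $d$, the matrix $M'=M+d\,x^*x$ is positive definite if and only if $1+da>0$. In that case*

$$
\operatorname{tr}(R'M'^{-1})-\operatorname{tr}(RM^{-1})=-a-\frac{db}{1+da}.
$$

*Proof.* The eigenvalues of $M^{-1/2}M'M^{-1/2}$ are $1+da,1,\dots,1$, which gives the first statement. By the Sherman–Morrison formula,

$$
M'^{-1}=M^{-1}-\frac{d}{1+da}M^{-1}x^*xM^{-1}.
$$

Multiply by $R'$, take the trace and use $\operatorname{tr}(R'M^{-1})=\operatorname{tr}(RM^{-1})-a$. ∎

Our potentials add the number of selected rows to a multiple of this barrier. The key property is that *every* row can be either accepted or rejected without increasing the potential. At the end $R=0$, and only the number of selected rows remains.

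## 4. Main result

### 4.1. Upper bound on coefficients in the spectral norm

Let $r\le K\le N-2$. Define angles $0<\alpha<\beta<\pi/2$ by

$$
\sin^2\alpha=\frac rN,\qquad\sin^2\beta=\frac{K+1}N,
$$

and put

$$
\varphi=\beta-\alpha,\qquad\lambda=\sin^2\varphi,\qquad p=\frac{\sin\varphi\,\sin\beta}{\cos\alpha}. \tag{4}
$$

**Lemma 4.1.** *We have $\lambda=\tau(r,N,K)^{-2}$, $\;0<\lambda<p<1$, and*

$$
pN+\frac{p(1-p)}{p-\lambda}\,r=K+1.
$$

*Proof.* The first equality follows from

$$
N\sin\varphi=\sqrt{(K+1)(N-r)}-\sqrt{r(N-K-1)},
$$

because the two radicands differ by $N(K+1-r)$. Expanding $\cos\alpha=\cos(\beta-\varphi)$ and $\sin\beta=\sin(\alpha+\varphi)$ gives

$$
1-p=\frac{\cos\varphi\cos\beta}{\cos\alpha}>0,\qquad p-\lambda=\sin\varphi\cos\varphi\tan\alpha>0.
$$

Therefore

$$
pN+\frac{p(1-p)}{p-\lambda}\,r=\frac{N\sin\beta}{\cos\alpha}\,(\sin\varphi+\sin\alpha\cos\beta)=N\sin^2\beta=K+1.\qquad∎
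$$

**Algorithm 1** (selection of unweighted rows).

*Input:* a full-rank $A\in\mathbb C^{N\times r}$ and an integer $K$ with $r\le K\le N-2$.

1. Compute $p$ and $\lambda$ from (4). Set $R\leftarrow A^*A$, $\;M\leftarrow(p-\lambda)R$, $\;J\leftarrow\varnothing$.
2. For $i=1,\dots,N$:
   - Set $R\leftarrow R-A_i^*A_i$, $\;y\leftarrow M^{-1}A_i^*$, $\;a\leftarrow A_iy$, $\;b\leftarrow y^*Ry$.
   - Set $\Delta\leftarrow(1-pa)\bigl(1+(1-p)a\bigr)-p(1-p)b$.
   - If $\Delta>0$, reject the row: $M\leftarrow M-pA_i^*A_i$.
   - Otherwise accept it: $J\leftarrow J\cup\{i\}$ and $M\leftarrow M+(1-p)A_i^*A_i$.
3. Return $J$.

**Theorem 4.2 (Unweighted rows).** *Let $A\in\mathbb C^{N\times r}$ have rank $r$, and let $r\le K<N$. A submatrix $\widehat A$ of rank $r$, with at most $K$ rows and with*

$$
\|A\widehat A^\dagger\|_2\le\tau(r,N,K),
$$

*can be found deterministically in $O(Nr^{\omega-1})$ operations.*

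*Proof.* Suppose first that $K=N-1$. The numbers $A_iG^{-1}A_i^*$ sum to $r$. Removing the row with the smallest one leaves $H_J\succeq(1-r/N)G$, which is the required bound.

Now let $K\le N-2$ and run Algorithm 1. After $i$ steps, with current set $J_i$, its matrices are

$$
R_i=\sum_{j>i}A_j^*A_j,\qquad M_i=H_{J_i}+pR_i-\lambda G.
$$

We show by induction that $M_i\succ0$ and that the potential

$$
\Psi_i=|J_i|+p(N-i)+p(1-p)\operatorname{tr}(R_iM_i^{-1})
$$

does not increase. Lemma 4.1 gives $M_0\succ0$ and $\Psi_0=K+1$.

If $\Delta\le0$, apply Lemma 3.1 with $d=1-p>0$. Then $M_i\succ0$ and

$$
\Psi_i-\Psi_{i-1}=1-p-p(1-p)\Bigl(a+\frac{(1-p)b}{1+(1-p)a}\Bigr)=\frac{(1-p)\Delta}{1+(1-p)a}\le0.
$$

If $\Delta>0$, then $1-pa>0$, because $a,b\ge0$. Lemma 3.1 with $d=-p$ gives $M_i\succ0$ and

$$
\Psi_i-\Psi_{i-1}=-p-p(1-p)\Bigl(a-\frac{pb}{1-pa}\Bigr)=-\frac{p\Delta}{1-pa}<0.
$$

At the end, $|J|=\Psi_N\le K+1<N$. So some row was rejected, and the potential decreased strictly at that step. Hence $|J|<K+1$, that is, $|J|\le K$. Finally, $M_N=H_J-\lambda G\succ0$, and (2) gives the bound on the coefficients. The operations are counted in section 4.3. ∎

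If $A$ has orthonormal columns and rows of equal length, then $\operatorname{tr}H_J\le Kr/N$ for every set of at most $K$ rows. Every such set has $\|C\|_2\ge\sqrt{N/K}$. So (1) has the optimal order for $K\ge2r$, and it is asymptotically exact as $K/r\to\infty$.

**Remark 4.3 (Connection with the volume).** Give each set $J$ the weight $p^{|J|}(1-p)^{N-|J|}\det(H_J-\lambda G)$. The potential $\Psi_i$ is the weighted mean of $|J|$ over the sets that agree with the first $i$ decisions. For $\lambda=0$ this corresponds to sampling by squared rectangular volume. For $\lambda>0$ some weights are negative, but the proof above does not use this interpretation.

### 4.2. Two-sided bounds for weighted rows

We allow different matrices in the lower and upper bounds, as in [11].

**Theorem 4.4 (Weighted rows).** *Let $A\in\mathbb C^{N\times r}$ and $B\in\mathbb C^{N\times q}$ have full column rank, and let $K>r$ be a real number. In $O(N(r+q)^{\omega-1})$ operations one can deterministically find weights $s_i\ge0$, at most $K$ of them non-zero, such that*

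$$
\sum_is_iA_i^*A_i\succ\Bigl(1-\sqrt{r/K}\Bigr)^2A^*A,\qquad
\sum_is_iB_i^*B_i\prec\Bigl(1+\sqrt{q/K}\Bigr)^2B^*B.
$$

*In particular, for every $0<\varepsilon<1$, one can find in $O(Nr^{\omega-1})$ operations at most $r/\varepsilon^2$ non-zero weights with*

$$
(1-\varepsilon)^2A^*A\prec\sum_is_iA_i^*A_i\prec(1+\varepsilon)^2A^*A.
$$

*The constant in the operation count does not depend on $\varepsilon$.*

*Proof.* Put

$$
\ell=1-\sqrt{r/K},\qquad h=1+\sqrt{q/K},\qquad\gamma=\frac1\ell-\frac1h>0.
$$

Suppose that $s_1,\dots,s_i$ have been chosen and that $k_i$ of them are non-zero. Define

$$
\begin{aligned}
R_i&=\sum_{j>i}A_j^*A_j,& L_i&=\sum_{j\le i}s_jA_j^*A_j+\ell R_i-\ell^2A^*A,\\
Q_i&=\sum_{j>i}B_j^*B_j,& U_i&=h^2B^*B-\sum_{j\le i}s_jB_j^*B_j-hQ_i,
\end{aligned}
$$

and

$$
\Psi_i=\gamma k_i+\operatorname{tr}(R_iL_i^{-1})+\operatorname{tr}(Q_iU_i^{-1}).
$$

Initially $L_0=\ell(1-\ell)A^*A\succ0$ and $U_0=h(h-1)B^*B\succ0$. Since $r=K(1-\ell)^2$ and $q=K(h-1)^2$,

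$$
\Psi_0=\frac r{\ell(1-\ell)}+\frac q{h(h-1)}=\gamma K.
$$

It is enough to keep $L_i,U_i\succ0$ without increasing $\Psi_i$. Indeed, we then have $\gamma k_N=\Psi_N\le\gamma K$, and $L_N,U_N\succ0$ are the two required inequalities.

Consider step $i$. Let $a,b$ be the numbers (3) for $(L_{i-1},R_{i-1},A_i)$, and let $\tilde a,\tilde b$ be those for $(U_{i-1},Q_{i-1},B_i)$. The choice $s_i=s$ gives

$$
L_i=L_{i-1}+(s-\ell)A_i^*A_i,\qquad U_i=U_{i-1}+(h-s)B_i^*B_i.
$$

Call $s$ *admissible* if $1+(s-\ell)a>0$ and $1+(h-s)\tilde a>0$. By Lemma 3.1, an admissible $s$ keeps both matrices positive definite and decreases the sum of the two traces by

$$
f(s)=a+\tilde a+\frac{(s-\ell)b}{1+(s-\ell)a}+\frac{(h-s)\tilde b}{1+(h-s)\tilde a}.
$$

So we need either $s=0$ admissible with $f(0)\ge0$, or an admissible $s>0$ with $f(s)\ge\gamma$. We take

$$
s_i=\begin{cases}
1,&a+\tilde a\ge\gamma,\\[2pt]
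0,&a+\tilde a<\gamma\ \text{ and }\ f(0)\ge0,\\[2pt]
\dfrac{h-\ell}{\ell a+h\tilde a},&a+\tilde a<\gamma\ \text{ and }\ f(0)<0.
\end{cases} \tag{5}
$$

In the first case, $\ell<1<h$ shows that $s=1$ is admissible and that $f(1)\ge a+\tilde a\ge\gamma$.

In the other two cases $\ell a<\ell\gamma<1$, so $s=0$ is admissible and $f(0)$ is defined. This settles the second case.

In the third case $a>0$, since otherwise $b=0$ and $f(0)\ge0$. Put $\nu=\gamma/(a+\tilde a)>1$. Using $h-\ell=\gamma\ell h$, we find for the weight $s$ in (5) that

$$
\frac1s+a=\frac{h(a+\tilde a)}{h-\ell}=\frac1{\nu\ell},\qquad
\frac1s-\tilde a=\frac{\ell(a+\tilde a)}{h-\ell}=\frac1{\nu h}.
$$

Together with $\ell a<1$, this gives

$$
0<1+(s-\ell)a\le\frac s{\nu\ell},\qquad1+(h-s)\tilde a\ge\frac s{\nu h}>0.
$$

Thus $s$ is admissible, and

$$
\begin{aligned}
f(s)-f(0)&=\frac s{1+(s-\ell)a}\cdot\frac b{1-\ell a}-\frac s{1+(h-s)\tilde a}\cdot\frac{\tilde b}{1+h\tilde a}\\
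&\ge\nu\Bigl(\frac{\ell b}{1-\ell a}-\frac{h\tilde b}{1+h\tilde a}\Bigr)=\nu\bigl(a+\tilde a-f(0)\bigr).
\end{aligned}
$$

Hence $f(s)\ge\gamma-(\nu-1)f(0)>\gamma$, as required.

The second statement is the case $B=A$, $K=r/\varepsilon^2$. The operations are counted in section 4.3. ∎

### 4.3. Block form of the algorithms

If the inverses are updated by the Sherman–Morrison formula, one step of Algorithm 1 costs $O(r^2)$ operations, and one step of rule (5) costs $O(r^2+q^2)$. This already proves both operation counts for $\omega=3$. The order of the rows is known in advance, so the updates can also be grouped into blocks.

**Lemma 4.5.** *Let Hermitian $r\times r$ matrices $M_0,R_0$ be given, and let $N\ge r$. Consider a process*

$$
M_i=M_{i-1}+d_iA_i^*A_i,\qquad R_i=R_{i-1}-A_i^*A_i,\qquad i=1,\dots,N,
$$

*in which $M_0,\dots,M_N$ are positive definite. Suppose that each real number $d_i$ is computed in $O(1)$ operations from*

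$$
a_i=A_iM_{i-1}^{-1}A_i^*,\qquad b_i=A_iM_{i-1}^{-1}R_iM_{i-1}^{-1}A_i^*.
$$

*Then all $d_i$ can be found in $O(Nr^{\omega-1})$ operations.*

*Proof.* Let $M,R$ be the current matrices, and let $V$ consist of the next $m$ rows. Put

$$
X=VM^{-1}V^*,\qquad Y=VM^{-1}RM^{-1}V^*.
$$

We claim that the next $m$ decisions can be computed from $X$ and $Y$ alone in $O(m^\omega)$ operations.

For $m=1$ we have $a=X$ and $b=Y-X^2$. For $m>1$, split $V$ into an upper half $V_1$ and a lower half $V_2$, and split $X,Y$ accordingly. A recursive call on $X_{11},Y_{11}$ gives the diagonal matrix $D$ of decisions for $V_1$. The state after these decisions is

$$
M'=M+V_1^*DV_1,\qquad R'=R-V_1^*V_1.
$$

The $j$-th leading principal minor of $I+DX_{11}$ is the factor by which $\det M$ changes in the first $j$ steps, so it is positive. We can therefore compute

$$
Z=(I+DX_{11})^{-1}DX_{12},\qquad W=\begin{bmatrix}-Z\\I\end{bmatrix},\qquad E=X_{12}-X_{11}Z
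$$

in $O(m^\omega)$ operations. We have $DE=Z$ and $V_1M^{-1}V^*W=E$. Hence

$$
M'M^{-1}V^*W=V_2^*-V_1^*Z+V_1^*DE=V_2^*,
$$

that is, $M'^{-1}V_2^*=M^{-1}V^*W$. The two matrices needed for the second half are thus

$$
V_2M'^{-1}V_2^*=X_{22}-X_{21}Z,\qquad V_2M'^{-1}R'M'^{-1}V_2^*=W^*YW-E^*E.
$$

A second recursive call finishes the group. We made two calls of half the size and $O(m^\omega)$ other operations, which proves the claim.

Now divide the rows into $\lceil N/r\rceil$ groups of at most $r$ rows. For each group, forming $X,Y$, finding the decisions and updating $M,R$ take $O(r^\omega)$ operations. ∎

Forming $A^*A$ also costs $O(Nr^{\omega-1})$ operations, so the proof of Theorem 4.2 is complete. For Theorem 4.4 we carry the pairs $X,Y$ of both barriers through the same recursion, with groups of $\max(r,q)$ rows. All four numbers in (5) are then available at each leaf, and that proof is complete too.

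Both algorithms read the input twice, or once if the Gram matrices are known, as they are for orthonormal columns. Apart from the output, they store $O(r^2)$ and $O(r^2+q^2)$ numbers respectively.

### 4.4. Upper bound on rows of coefficients

We turn to the problem for which **rect_maxvol** was proposed. We solve it recursively on two halves of the columns. Theorem 4.2 keeps the number of rows from accumulating over the levels of the recursion.

**Theorem 4.6.** *Let $A\in\mathbb C^{N\times r}$ have rank $r$. In $O(Nr^{\omega-1})$ operations one can deterministically find a submatrix $\widehat A$ of rank $r$, with at most $15r$ rows, such that every row of $C=A\widehat A^\dagger$ satisfies $\|C_i\|_2\le1$.*

*Proof.* For $r=1$ take an entry of the largest modulus. For $r>1$ write $A=[P\;\;Q]$, where $P$ has $\lfloor r/2\rfloor$ columns.

*Recursive calls.* Apply the procedure to $P$ and let $J_1$ be the result. Put

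$$
F=Q-PP_{J_1}^\dagger Q_{J_1}.
$$

The matrix $[P\;\;F]$ differs from $A$ by a non-singular right factor, so we may replace $A$ by it. Then $F$ has full column rank and $P_{J_1}^*F_{J_1}=0$. Apply the procedure to $F$ and let $J_2$ be the result. Put

$$
D_1=P_{J_1}^*P_{J_1},\qquad D_2=F_{J_2}^*F_{J_2},\qquad D=\operatorname{diag}(D_1,D_2).
$$

By induction, $A_iD^{-1}A_i^*\le2$ for every $i$. The inequality of arithmetic and geometric means gives, for every set $J$,

$$
\det H_J\le\bigl(2|J|/r\bigr)^r\det D. \tag{6}
$$

*Merging.* The set $J_3=J_1\cup J_2$ has at most $15r$ elements. Since $H_{J_1}$ is block diagonal,

$$
2H_{J_3}\succeq H_{J_1}+H_{J_2}\succeq\operatorname{diag}(D_1,0)+H_{J_2}.
$$

The lower right block of the last matrix is $D_2$, and the Schur complement of that block is at least $D_1$. Hence $\det H_{J_3}\ge2^{-r}\det D$.

*Reduction.* If $|J_3|\le2r$, put $J_4=J_3$. Otherwise apply Theorem 4.2 to $A_{J_3}$ with $K=2r$, and let $J_4$ be the result. In both cases $|J_4|\le2r$ and, by (1),

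$$
H_{J_4}\succeq\frac{(\sqrt2-1)^2}{15}H_{J_3}\succeq\frac1{88}H_{J_3}.
$$

Therefore

$$
\det H_{J_4}\ge176^{-r}\det D. \tag{7}
$$

*Completion.* Start from $J=J_4$ and read all rows once. Add row $i$ to $J$ whenever $A_iH_J^{-1}A_i^*>1$ for the current $J$. Since $H_J$ only grows, every row satisfies $\|C_i\|_2\le1$ at the end.

Each addition multiplies $\det H_J$ by $1+A_iH_J^{-1}A_i^*>2$. If $\theta r$ rows are added, then (6) and (7) give

$$
2^\theta\le352\,(2+\theta).
$$

The function $2^\theta/(2+\theta)$ increases for $\theta\ge0$ and exceeds $352$ at $\theta=13$. So $\theta<13$ and $|J|\le15r$.

*Cost.* The completion is a process of the form in Lemma 4.5, with $M=H_J$ and $d_i\in\{0,1\}$. It costs $O(Nr^{\omega-1})$ operations, as do the reduction and the computation of $F$. The total cost satisfies

$$
T(r)\le T(\lfloor r/2\rfloor)+T(\lceil r/2\rceil)+O(Nr^{\omega-1}).
$$

Since $\omega-1>1$, we get $T(r)=O(Nr^{\omega-1})$. ∎

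Uniting this set with the one from Theorem 4.2 gives at most $17r$ rows that satisfy both

$$
\max_i\|C_i\|_2\le1\qquad\text{and}\qquad\|C\|_2\le(1+\sqrt2)\sqrt{N/r}.
$$

A non-singular square submatrix is *quasi-dominant* with tolerance $\varepsilon$ if no exchange of a single row increases its volume by a factor greater than $1+\varepsilon$. Equivalently, all entries of $C$ have modulus at most $1+\varepsilon$ [3].

**Corollary 4.7.** *For $0<\varepsilon\le1$, an $r\times r$ quasi-dominant submatrix with tolerance $\varepsilon$ can be found deterministically in $O(Nr^2/\varepsilon)$ operations.*

*Proof.* Take $J$ from Theorem 4.6. The rows of $AH_J^{-1/2}$ have length at most one. By Hadamard's inequality, every $r\times r$ submatrix of $A$ has squared volume at most $\det H_J$.

Remove rows from $J$ one at a time. When $k>r$ rows remain, with Gram matrix $H$, their values $A_iH^{-1}A_i^*$ sum to $r$. Removing the row with the smallest value multiplies $\det H$ by at least $1-r/k$. With rank-one updates, all removals together cost $O(r^3)$ operations. They leave a square submatrix with squared volume at least

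$$
\binom{|J|}r^{-1}\det H_J\ge(15e)^{-r}\det H_J.
$$

Start the **maxvol** algorithm [3] from this submatrix. Each exchange costs $O(Nr)$ operations and multiplies the volume by more than $1+\varepsilon$. So there are at most $r\ln(15e)/(2\ln(1+\varepsilon))$ exchanges. ∎

## 5. Applications

### 5.1. CGR-approximations

Let $T=Z+F\in\mathbb C^{N_1\times N_2}$, where $Z=Z_UZ_V$ is a given factorization of rank $r$ and $\|F\|_2\le\delta$. Let $r\le n<N_1$ and $r\le m<N_2$. Apply Theorem 4.2 to $Z_U$ with $K=n$ and to $Z_V^*$ with $K=m$. Let $\mathcal R$ and $\mathcal C$ be the corresponding rows and columns of $T$. With the core $\mathcal G=\mathcal C^\dagger Z\mathcal R^\dagger$ we have

$$
\|T-\mathcal C\mathcal G\mathcal R\|_2\le\bigl(1+\tau(r,N_1,n)+\tau(r,N_2,m)\bigr)\delta. \tag{8}
$$

To see this, let $E$ be the matrix that extracts the selected rows, and put $\Pi=Z_U(EZ_U)^\dagger E$. This is a projector with $\Pi Z=Z$. It is neither $0$ nor $I$, so $\|I-\Pi\|_2=\|\Pi\|_2\le\tau(r,N_1,n)$. The rows of $\Pi T$ lie in the row space of $\mathcal R$, and hence

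$$
\|T(I-\mathcal R^\dagger\mathcal R)\|_2\le\|(I-\Pi)F\|_2\le\tau(r,N_1,n)\,\delta.
$$

The same argument applies to the columns. Now (8) follows from

$$
T-\mathcal C\mathcal G\mathcal R=(I-\mathcal C\mathcal C^\dagger)T+\mathcal C\mathcal C^\dagger T(I-\mathcal R^\dagger\mathcal R)+\mathcal C\mathcal C^\dagger F\mathcal R^\dagger\mathcal R.
$$

Estimates of this form are known [2, 26]. The new point is that the rows and columns are found in $O((N_1+N_2)r^{\omega-1})$ operations. For $n=m=2r$ the error is $O\bigl(\sqrt{N_1/r}+\sqrt{N_2/r}\bigr)\delta$.

### 5.2. Overdetermined systems and graphs

Apply Theorem 4.4 to a basis of the column space of $[A\;\;y]$. It gives at most $(r+1)/\varepsilon^2$ weighted equations that preserve $\|Ax-y\|_2$ within factors $1\pm\varepsilon$ for all $x$ simultaneously. They can therefore be used with any constraints on $x$. The selection has the same order of cost as one unconstrained least squares solution.

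For a connected weighted graph with $n$ vertices and $m$ edges, take for $A$ the weighted incidence matrix with one column removed. Theorem 4.4 then computes a sparsifier with the twice-Ramanujan guarantee of [5] in $O(mn^{\omega-1})$ operations.

### 5.3. Ellipsoids and experimental design

Let $A$ be real and take $J$ from Theorem 4.6. The ellipsoid $\mathcal E=\{cA_J:\|c\|_2\le1\}$ contains every row of $A$. Since $\|c\|_1\le\sqrt{15r}\,\|c\|_2$,

$$
(15r)^{-1/2}\mathcal E\subseteq\operatorname{conv}\{\pm A_1,\dots,\pm A_N\}\subseteq\mathcal E.
$$

This is within a constant of John's factor $\sqrt r$. The uniform design on $J$ has maximal normalized prediction variance at most $15r$, while the optimum over all designs is $r$. Both are found in $O(Nr^{\omega-1})$ operations.

## 6. Related work

The existence statements in Theorems 4.2 and 4.4 are known; our contribution is the cost at which they are attained. The two-sided bound and the use of resolvent barriers are due to Batson, Spielman and Srivastava [5]. The version with two matrices is due to Boutsidis, Drineas and Magdon-Ismail [11], and Avron and Boutsidis [12] applied it to unweighted selection. Xie and Xu [6] proved (1) with the interlacing families of Marcus, Spielman and Srivastava [13]. Kozyrev and Osinsky [7] give an $O(NKr^2)$ algorithm whose bound is somewhat smaller than (1) in part of the range. For $K$ very close to $r$, the volume bound of [1] is smaller by a bounded factor.

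Faster deterministic sparsification algorithms were given by Zouzias [14] and by Song, Xu and Zhang [8]; see also the recent preprints [15, 16]. The randomized algorithms of [17, 18] produce $O(r/\varepsilon^2)$ rows without the exact constant, and their cost grows as $\varepsilon$ decreases. We know of no earlier algorithm that attains the constants of [5] or [6] at the cost of one Gram matrix.

Several ingredients have predecessors. Cohen, Musco and Pachocki [19] move the barriers by a multiple of each arriving row in their randomized online algorithm, which was derandomized in [20]. In that setting the final Gram matrix is unknown and the number of rows carries a logarithmic factor. Here the weighting by the unread rows is what gives the exact constants. For $\lambda=0$, the weights in Remark 4.3 are an instance of proportional volume sampling [21]. Reis and Rothvoss [22] give a different determinantal proof that linear-size sparsifiers exist. Recursive grouping of rank-one updates is familiar from algebraic matching algorithms [23].

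For the Chebyshev problem, the closest result is the $O(Nr^2\log\log r)$ initialization of Osinsky and Kozyrev [9], who also pass from a rectangular submatrix to a square one by removing rows. The fixed-point method [24] for John ellipsoids uses $O(\log(N/r))$ leverage score computations at fixed accuracy. Our completion step is **rect_maxvol** [1] with a threshold in place of a maximum, as in the streaming algorithm of Woodruff and Yasuda [25].

## 7. Conclusion and future work

Selecting rectangular submatrices with spectral bounds of optimal order costs no more, up to a constant, than Gaussian elimination on the same matrix. Each row can be accepted or rejected by a scalar test, with no search and no eigenvalue computation.

All statements here concern exact arithmetic. We have not analysed rounding errors or run numerical experiments. The hypothesis of Goreinov, Tyrtyshnikov and Zamarashkin [2], that a real matrix always has a square submatrix with $\|C\|_2\le\sqrt N$, is not settled by this method: for $K=r$ it gives only $\|C\|_2<2\sqrt{(r+1)(N-r)}$. We also leave open whether the cost in Corollary 4.7 can be reduced to $O(Nr^{\omega-1})$.

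## References

1. A. Mikhalev, I. V. Oseledets, Rectangular maximum-volume submatrices and their applications, Linear Algebra Appl. 538 (2018).
2. S. A. Goreinov, E. E. Tyrtyshnikov, N. L. Zamarashkin, A theory of pseudoskeleton approximations, Linear Algebra Appl. 261 (1997).
3. S. A. Goreinov, I. V. Oseledets, D. V. Savostyanov, E. E. Tyrtyshnikov, N. L. Zamarashkin, How to find a good submatrix, in: Matrix Methods: Theory, Algorithms and Applications, World Scientific, 2010.
4. M. Arioli, I. S. Duff, Preconditioning linear least-squares problems by identifying a basis matrix, SIAM J. Sci. Comput. 37 (2015).
5. J. Batson, D. A. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012).
6. J. Xie, Z. Xu, Subset selection for matrices with fixed blocks, Israel J. Math. 245 (2021).
7. I. Kozyrev, A. Osinsky, Subset selection for matrices in spectral norm, arXiv:2507.20435.
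8. Z. Song, Z. Xu, L. Zhang, Speeding up sparsification using inner product search data structures, arXiv:2204.03209.
9. A. Osinsky, I. Kozyrev, Subset selection for matrices by column exchange, arXiv:2604.14418.
10. J. R. Bunch, J. E. Hopcroft, Triangular factorization and inversion by fast matrix multiplication, Math. Comp. 28 (1974).
11. C. Boutsidis, P. Drineas, M. Magdon-Ismail, Near-optimal column-based matrix reconstruction, SIAM J. Comput. 43 (2014).
12. H. Avron, C. Boutsidis, Faster subset selection for matrices and applications, SIAM J. Matrix Anal. Appl. 34 (2013).
13. A. W. Marcus, D. A. Spielman, N. Srivastava, Interlacing families III: sharper restricted invertibility estimates, Israel J. Math. 247 (2022).
14. A. Zouzias, A matrix hyperbolic cosine algorithm and applications, ICALP 2012.
15. T. Sommerfeld, Acceleration of the BSS algorithm, arXiv:2610.35474.
16. T. Vaughn, Linear-size spectral sparsification by sign descent, arXiv:2611.27907.
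17. Z. Allen-Zhu, Z. Liao, L. Orecchia, Spectral sparsification and regret minimization beyond matrix multiplicative updates, STOC 2015.
18. Y. T. Lee, H. Sun, An SDP-based algorithm for linear-sized spectral sparsification, STOC 2017.
19. M. B. Cohen, C. Musco, J. Pachocki, Online row sampling, APPROX 2016.
20. V. Braverman, P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. P. Woodruff, S. Zhou, Near optimal linear algebra in the online and sliding window models, FOCS 2020.
21. A. Nikolov, M. Singh, U. Tantipongpipat, Proportional volume sampling and approximation algorithms for A-optimal design, SODA 2019.
22. V. Reis, T. Rothvoss, Linear-size $\ell_1$ sparsifiers, arXiv:2606.28147.
23. N. J. A. Harvey, Algebraic algorithms for matching and matroid problems, SIAM J. Comput. 39 (2009).
24. M. B. Cohen, B. Cousins, Y. T. Lee, X. Yang, A near-optimal algorithm for approximating the John ellipsoid, COLT 2019.
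25. D. P. Woodruff, T. Yasuda, High-dimensional geometric streaming in polynomial space, FOCS 2022.
26. A. I. Osinsky, N. L. Zamarashkin, Pseudo-skeleton approximations with better accuracy estimates, Linear Algebra Appl. 537 (2018).
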